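# Ground states of elastic manifolds in a heavy tailed environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $d$-dimensional elastic manifold with $n$ displacement components in a potential built from independent obstacles, for $d\ge2$. We find the necessary and sufficient moment condition for the ground state energy to be proportional to the volume. When the obstacle strengths have tail index $\mu\in(1+n/2,\,2+n/2)$, we obtain a stable limit law for the energy. For $d=2,3$ we also determine the width of the ground state up to constants. In this range the exponents predicted by the Flory argument are correct for $d=2$, with logarithmic corrections. The prediction is false for $d\ge3$, and for $d=3$ the usual scaling relation between energy and width fails as well. The main tool is a sharp inequality: stationary disorder cannot increase the expected volume of the set of low energy positions of a site.

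## 1. Introduction

Elastic manifolds in a random potential model domain walls and other interfaces in impure media. The manifold has internal dimension $d$, is displaced in $n$ directions, and balances its elastic energy against the potential. On a box of side $L$, the ground state energy is expected to fluctuate on a scale $L^\theta$ and the width to be of order $L^\zeta$. The two exponents are expected to satisfy
$$\theta=2\zeta+d-2.\tag{1.1}$$

When the potential has a power tail of index $\mu$, its deepest wells can determine these exponents. A manifold of width $w$ explores a volume $L^dw^n$. The Flory argument equates the depth of the best well in this volume with the elastic cost $w^2L^{d-2}$. It was given for directed polymers by Zhang [16] and Biroli, Bouchaud and Potters [3]. Gueudré and Le Doussal [8, Section V] extended it to manifolds and predicted
$$\theta_F=\frac{2d-n(d-2)}{2\mu-n},\qquad \zeta_F=\frac{d-\mu(d-2)}{2\mu-n}.\tag{1.2}$$

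Rigorous work on heavy tails has concentrated on paths. Scaling limits were found by Hambly and Martin [9], Auffinger and Louidor [1] and Berger and Torri [2]. The more basic question of when the optimal energy grows linearly was studied by Cox, Gandolfi, Griffin and Kesten [4], Martin [12] and Ganguly, Ginsburg and Nam [7].

For $d\ge2$ the closest work is that of Dembin, Elboim, Hadas and Peled [5]. For short range Gaussian disorder with $n=1$ they prove $2/5\le\zeta\le1/2$ when $d=2$ and $1/5\le\zeta\le1/4$ when $d=3$. They also prove versions of both inequalities in (1.1) under hypotheses that allow heavy tails. One version uses the average height and the other the maximal height. Dembin, Elboim and Peled [6] found exact exponents for strongly correlated Gaussian disorder. We know of no earlier determination of the exponents, or of the condition for linear growth, for a heavy tailed manifold with $d\ge2$.

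In this paper we answer the question of linear growth for every nonnegative strength distribution. We then decide the prediction (1.2) in the range where the energy is proportional to the volume and has infinite variance.

### 1.1. Content of the paper

Fix $d\ge2$ and $n\ge1$, and let $\Lambda=\Lambda_L=\{-L,\dots,L\}^d$. A surface is a function $\varphi:\mathbb Z^d\to\mathbb R^n$ vanishing off $\Lambda$. Its elastic energy is
$$D(\varphi)=\tfrac12\sum_{\{x,y\}}|\varphi_x-\varphi_y|^2=\tfrac12\langle-\Delta\varphi,\varphi\rangle,$$
where the sum is over nearest neighbor edges.

Let $S\ge0$ be a random variable. Independently for each site $x$, choose $U_x$ uniformly from $[0,1)^n$ and attach an independent copy $s$ of $S$ to each $z\in U_x+\mathbb Z^n$. We call $(z,s)$ an *obstacle* with center $z$ and strength $s$, and write $\Pi_x$ for the set of obstacles at $x$. Put
$$V_x(t)=\max\{s:(z,s)\in\Pi_x,\ t\in z+[-\tfrac12,\tfrac12]^n\}.$$
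Thus $V_x$ takes i.i.d. values on unit cells, and the random offset makes it stationary. Define
$$\mathcal E=\mathcal E_L=\sup_\varphi\Big\{\sum_{x\in\Lambda}V_x(\varphi_x)-D(\varphi)\Big\}.\tag{1.3}$$
This is the negative of the ground state energy. We write $\varphi^*$ for any measurable choice of maximizer.

Section 2 proves the inequality for low energy positions. In Section 3 we show that $\mathcal E_L/|\Lambda_L|$ has a finite limit if and only if
$$E\,S^{1+n/2}<\infty\quad(d\ge3),\qquad E\,S^{1+n/2}(\log^+S)^{n/2}<\infty\quad(d=2).\tag{1.4}$$

From Section 4 onward we assume
$$P[S>s]\sim s^{-\mu}\quad(s\to\infty),\qquad \alpha:=\mu-n/2\in(1,2).\tag{1.5}$$
Section 4 approximates $\mathcal E$ by a sum of independent terms. We use this in Section 5 to find the root mean square width, and in Section 6 to prove an $\alpha$-stable limit law. The orders of magnitude are as follows.

| | energy fluctuations | width |
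|---|---|---|
| $d=2$ | $L^{2/\alpha}(\log L)^{n/(2\alpha)}$ | $L^{1/\alpha}(\log L)^{(\mu-2)/(2\alpha)}$ |
| $d=3$ | $L^{3/\alpha}$ | $L^{1/(2\alpha)}$ |
| $d=4$ | $L^{4/\alpha}$ | at most $(\log L)^{2/\alpha}$ |
| $d\ge5$ | $L^{d/\alpha}$ | bounded |

Section 7 compares these with (1.1) and (1.2) in examples. Section 8 describes what remains open.

### 1.2. Symbol glossary

Background facts are collected in the Appendices.

| | |
|---|---|
| $G_B$ | The inverse of $-\Delta$ on $B$ with zero boundary values, extended by zero. |
| $g_x,\ \gamma_r,\ g$ | $g_x=G_\Lambda(x,x)$, $\gamma_r=G_{\Lambda_r}(0,0)$ and $g=\gamma_L$. |
| $q_x(t)$ | $\lvert t\rvert^2/(2g_x)$, the least elastic energy of a surface with $\varphi_x=t$. |
| $\mathrm{vol},\ \omega_n$ | Lebesgue measure on $\mathbb R^n$, and the volume of the unit ball. |
| $C,\ c$ | Positive constants depending on $d$ and $n$, and from Section 4 on also on the law of $S$. |

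## 2. Basic results

In this section we assume $ES^{1+n/2}<\infty$. The results remain valid if the strengths are truncated differently at different sites. For $f\ge0$ we have
$$E\sum_{(z,s)\in\Pi_x}f(z,s)=\int Ef(z,S)\,dz.\tag{2.1}$$
Hence $\sup_t(V_x(t)-\varepsilon|t|^2)$ is integrable for each $\varepsilon>0$. Since $V_x$ is upper semicontinuous, the supremum (1.3) is attained and integrable. Moreover $D(\varphi^*)/2\le\sup_\varphi\{\sum V_x(\varphi_x)-D(\varphi)/2\}$, so $E|\varphi^*_x|^2<\infty$.

### 2.1. Shifting the environment

Given a deterministic surface $b$, translate the obstacles at each $x$ by $-b_x$. This does not change the law of the environment. A superscript $b$ denotes a quantity computed after the translation. Substituting $\varphi=b+\varphi'$ gives
$$\sup_\varphi\Big\{\sum_xV_x(\varphi_x)-D(\varphi)+\langle-\Delta b,\varphi\rangle\Big\}=\mathcal E^b+D(b).$$
This is the statistical tilt symmetry [15], which is also the basic identity of [5]. Testing the supremum with $\varphi^*$ yields
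$$\langle-\Delta b,\varphi^*\rangle\le\mathcal E^b-\mathcal E+D(b).\tag{2.2}$$

### 2.2. The cost of moving one site

Fix $x\in\Lambda$. Let $F_x(t)$ be the supremum (1.3) with the term $V_x$ deleted and with the constraint $\varphi_x=t$. Define
$$R_x(t)=\sup F_x-F_x(t),\qquad \widetilde R_x(z)=\min_{t\in z+[-1/2,1/2]^n}R_x(t).$$
Both are independent of $\Pi_x$. Restoring the obstacles at $x$ gives
$$\mathcal E=\sup F_x+J_x,\qquad J_x=\sup_{(z,s)\in\Pi_x}\big(s-\widetilde R_x(z)\big)_+.\tag{2.3}$$

Let $\psi=G_\Lambda(x,\cdot)/g_x$. If $\varphi'_x=0$, then $D(t\psi+\varphi')=q_x(t)+D(\varphi')$. Therefore $F_x(t)=Y(t)-q_x(t)$, where $Y(t)$ is $F_x(0)$ computed in the environment shifted by $t\psi$. The process $Y$ is stationary, and in particular
$$ER_x(t)=p_x+q_x(t),\qquad p_x:=ER_x(0).\tag{2.4}$$
The number $p_x$ is the mean cost of pinning $x$ at height zero.

**Proposition 1.** *For every $s\ge0$,*
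$$E\,\mathrm{vol}\{R_x\le s\}\le\mathrm{vol}\{q_x\le s\}=\omega_n(2g_xs)^{n/2}.$$

*Proof.* Write $q=q_x$ and set
$$\rho(t,w)=\sup_u\,[Y(u)-q(u-w)]-[Y(t)-q(t-w)].$$
Then $\rho(t,0)=R_x(t)$. By stationarity, $\rho(2v,0)$ and $\rho(v,-v)$ have the same law. Fubini's theorem gives
$$E\,\mathrm{vol}\{R_x\le s\}=2^nE\,\mathrm{vol}\{v:\rho(v,-v)\le s\}.$$
Take $u=v'$ in the supremum defining $\rho(v,-v)$, and take $u=v$ in the one defining $\rho(v',-v')$. On adding, the values of $Y$ cancel:
$$\rho(v,-v)+\rho(v',-v')\ge q(2v)+q(2v')-2q(v+v')=|v-v'|^2/g_x.$$
So $\{v:\rho(v,-v)\le s\}$ has diameter at most $\sqrt{2g_xs}$. By the isodiametric inequality its volume is at most $2^{-n}\omega_n(2g_xs)^{n/2}$. ∎

**Remark 1.** Equality holds when there is no disorder. The passage to the antidiagonal $(v,-v)$ is the device behind Minty's parametrization of monotone operators [13].

We also need to pass from $R_x$ to $\widetilde R_x$. Minimizing over the other sites shows that $R_x$ is an infimum of functions $a+d|t-m|^2$ with $a\ge0$. Thus $\sqrt{R_x}$ is $\sqrt d$-Lipschitz, and
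$$\widetilde R_x(z)\le s\quad\Longrightarrow\quad 0\le R_x(z)-\widetilde R_x(z)\le C\sqrt{1+s}.\tag{2.5}$$
Proposition 1 now gives
$$E\,\mathrm{vol}\{\widetilde R_x\le s\}\le Cg^{n/2}(1+s)^{n/2}.\tag{2.6}$$

Because the constant in Proposition 1 is sharp, $R_x$ must be close to $q_x$ at energies well above $p_x$.

**Proposition 2.** *For every $s\ge0$,*
$$E\int\big[(s-\widetilde R_x)_+-(s-q_x)_+\big]^2dz\le Cg^{n/2}(1+s)^{1+n/2}\min(1+s,\,1+p_x).$$

*Proof.* By (2.5) and (2.6), the expected integral of $[(s-\widetilde R_x)_+-(s-R_x)_+]^2$ is at most $Cg^{n/2}(1+s)^{1+n/2}$. It therefore suffices to bound
$$I=E\int[(s-R_x)_+-(s-q_x)_+]^2dz.$$
Integrating Proposition 1 over levels gives
$$E\int(s-R_x)_+^2\,dz\le\int(s-q_x)_+^2\,dz.\tag{2.7}$$
Hence $I\le2s^2\omega_n(2g_xs)^{n/2}$.

For a second bound, expand the square and use $(s-a)_+\ge s-a$ to get
$$[(s-a)_+-(s-b)_+]^2\le(s-a)_+^2-(s-b)_+^2+2(s-b)_+(a-b).$$
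Put $a=R_x(z)$ and $b=q_x(z)$, take expectations and integrate. The first two terms contribute at most zero by (2.7). Using (2.4) for the third, we find
$$I\le2p_x\int(s-q_x)_+\,dz\le2p_x\,s\,\omega_n(2g_xs)^{n/2}.\qquad∎$$

## 3. When the energy is proportional to the volume

Here $S\ge0$ is arbitrary. Put $e_\ell=E\mathcal E_\ell/(2\ell+2)^d$ and $e=\sup_\ell e_\ell\in[0,\infty]$.

**Proposition 3.** *As $L\to\infty$, $\mathcal E_L/|\Lambda_L|\to e$ in probability and $E\mathcal E_L/|\Lambda_L|\to e$. The limit is finite if and only if (1.4) holds.*

The translates of $\Lambda_\ell$ by $(2\ell+2)\mathbb Z^d$ are pairwise nonadjacent. Since $V\ge0$, $\mathcal E_L$ dominates the sum of the i.i.d. energies of those translates lying in $\Lambda_L$. The law of large numbers then gives the lower bound $e-o(1)$ in probability, or divergence if $e=\infty$. We also have $E\mathcal E_L\le(2L+2)^de$. The convergence follows, and it remains to prove the criterion.

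### 3.1. Sufficiency

Let $e_\ell(s)$ and $e(s)$ refer to the strengths $S1_{\{S\le s\}}$. Then $e(1)\le1$, and $e(s)\uparrow e$ by monotone convergence.

For $1\le s<s'<\infty$, raise the truncation level from $s$ to $s'$ one site at a time. By (2.3), the gain at $x$ is at most the sum of the strengths $\sigma\in(s,s']$ of those obstacles $(z,\sigma)$ with $\widetilde R_x(z)\le\sigma$. Therefore (2.1) and (2.6) give
$$e_\ell(s')-e_\ell(s)\le C\gamma_\ell^{n/2}E[S^{1+n/2};\,s<S\le s'].\tag{3.1}$$
For $d\ge3$ the numbers $\gamma_\ell$ are bounded, so sufficiency is proved. For $d=2$ we need to know how large a box is required at each truncation level.

**Lemma 1.** *For $s,\ell\ge2$, we have $e(s)\le e_\ell(s)+Cs\sqrt{\log(s\ell)/\ell}$.*

*Proof.* Take a cube $\Lambda$ made of $N^d$ translates of $\Lambda_\ell$, $N\ge2$, separated by walls of thickness one. The union $\mathbb T$ of the walls has size of order $|\Lambda|/\ell$.

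We have $D(\varphi^*)\le s|\Lambda|$. Round the values of $\varphi^*$ on $\mathbb T$ to $\mathbb Z^n$. The rounding error has elastic energy at most $C|\mathbb T|$, so $D$ increases by at most $Cs|\Lambda|/\sqrt\ell$. Discarding the potential on $\mathbb T$ loses at most $s|\mathbb T|$. Hence
$$\mathcal E\le\max_\tau\mathcal E_\tau+Cs|\Lambda|/\sqrt\ell .$$
Here $\mathcal E_\tau$ is the supremum with $\varphi=\tau$ on $\mathbb T$ and no potential there. The maximum is over integer valued $\tau$ admitting an extension of elastic energy at most $Cs|\Lambda|$.

Such a $\tau$ is determined by its increments along a spanning forest of $\mathbb T$ rooted in $\Lambda^c$. These form an integer vector of dimension $n|\mathbb T|$ and squared length at most $Cs\ell|\mathbb T|$. So there are at most $\exp\{C|\mathbb T|\log(s\ell)\}$ choices of $\tau$.

Shifting by the harmonic extension of $\tau$ shows that $E\mathcal E_\tau\le N^dE\mathcal E_\ell$. Changing one $\Pi_x$ changes $\mathcal E_\tau$ by at most $s$. By (A.4),
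$$E\max_\tau\mathcal E_\tau\le N^dE\mathcal E_\ell+Cs\sqrt{|\Lambda||\mathbb T|\log(s\ell)}.$$
Divide by $|\Lambda|$ and let $N\to\infty$. ∎

Now let $d=2$. Apply Lemma 1 with $s=2^j$ and $\ell=2^{4j}$, followed by (3.1). This gives
$$e(2^j)\le e(2^{j-1})+Cj^{n/2}E[S^{1+n/2};\,2^{j-1}<S\le2^j]+C\sqrt j\,2^{-j}.$$
Summing over $j\ge1$ shows that (1.4) implies $e<\infty$.

### 3.2. Necessity

Suppose (1.4) fails. We may decrease $S$ so that its tail becomes $\min(P[S>s],s^{-1-n/2})$, and (1.4) will still fail. This is clear if the two tails eventually agree. Otherwise $P[S>s_k]\ge s_k^{-1-n/2}$ along a sequence $s_k\to\infty$, and each interval $[s_k/2,s_k]$ contributes a fixed positive amount to the moment integral.

Put $\ell(s)=\lfloor s^{1/(2d)}\rfloor$ and fix a large $s_0$. Call an obstacle $(z,s)$ at $x$ *useful* if
$$s>s_0,\qquad |z|^2\le s\gamma_{\ell(s)},\qquad x+\Lambda_{\ell(s)}\subset\Lambda_L .$$
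A surface supported in the box $x+\Lambda_{\ell(s)}$ can reach $z$ at elastic cost at most $s/2$.

Keep a useful obstacle unless there is another useful obstacle, of strength $s'\ge s$, at a site $x'$ with $|x'-x|_\infty\le2\ell(s')+1$. The boxes of the kept obstacles are pairwise nonadjacent. So $\mathcal E_L$ is at least half the sum of their strengths.

Condition on all the offsets and on the strength of a given useful obstacle. The expected number of obstacles that exclude it is at most
$$CE\big[S^{1/2}(S\gamma_{\ell(S)})^{n/2};\,S>s_0\big].$$
By our bound on the tail, this is below $1/2$ when $s_0$ is large. Using (2.1) and letting $L\to\infty$, we obtain
$$e\ge\tfrac14\omega_nE\big[S^{1+n/2}\gamma_{\ell(S)}^{n/2};\,S>s_0\big].$$
The right side is infinite by (A.1). This completes the proof of Proposition 3. ∎

## 4. Approximation by independent terms

From now on we assume (1.5). Integrating the tail gives
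$$E\big[(1+S)^{1+n/2}\min(1+S,p)\big]\le Cp^{2-\alpha},\qquad p\ge1.\tag{4.1}$$
Replace $\widetilde R_x$ in (2.3) by its value without disorder, evaluated at the center of the obstacle, and define
$$W_x=\sup_{(z,s)\in\Pi_x}\big(s-q_x(z)\big)_+,\qquad Z=\mathcal E-\sum_{x\in\Lambda}W_x .$$
The $W_x$ are independent. Comparing a lattice sum with an integral gives, for $w\ge1$ and every offset,
$$\sum_{z\in U_x+\mathbb Z^n}P[S>w+q_x(z)]\le Cg^{n/2}w^{-\alpha},\tag{4.2}$$
where the probability refers to $S$ alone.

**Proposition 4.** *Let $b$ be a deterministic surface supported in $Q\subset\Lambda$. Then*
$$E(Z^b-Z)^2\le Cg^{n/2}\sum_{x\in Q}(1+p_x)^{2-\alpha}.\tag{4.3}$$
*The same bound with $Q=\Lambda$ holds for $\operatorname{Var}Z$. The variables $W_x^b-W_x$ are independent and centered, and*
$$E(W_x^b-W_x)^2\le Cg^{n/2}\big(1+|b_x|^2/g_x\big)^{2-\alpha}.\tag{4.4}$$

*Proof.* For any two bounded families, $|\sup a_i-\sup b_i|^2\le\sum(a_i-b_i)^2$. Combining this with (2.1), Proposition 2 and (4.1) gives
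$$E(J_x-W_x)^2\le Cg^{n/2}(1+p_x)^{2-\alpha}.$$
By (2.3), $Z-(J_x-W_x)$ does not depend on $\Pi_x$. The Efron–Stein inequality (A.3) therefore bounds the second moment of $Z-E[Z\mid\Pi_y,\,y\notin Q]$ by the right side of (4.3).

Taking $Q=\Lambda$ gives the variance bound. In general, $Z^b$ and $Z$ have the same conditional law given $(\Pi_y)_{y\notin Q}$, and (4.3) follows.

For (4.4), let $f=(s-q_x)_+$. On its support we have $f\le s$ and $|\nabla f|^2\le2s/g_x$. Hence
$$\int[f(z-b_x)-f(z)]^2dz\le2\omega_n(2g_xs)^{n/2}s\min(s,|b_x|^2/g_x).$$
Now apply (2.1) and (4.1) as before. ∎

To use Proposition 4 we bound the pinning cost in terms of the heights. Let $\nu_r$ be the exit distribution from $\Lambda_r$ of simple random walk started at $0$.

**Lemma 2.** *If $B=x+\Lambda_r\subset\Lambda$, then*
$$p_x\le C|B|g^{n/2}+\frac1{2\gamma_r}\sum_y\nu_r(y-x)E|\varphi_y^*|^2 .$$

*Proof.* For each site $y$ we have $V_y(\varphi^*_y)-R_y(\varphi_y^*)=J_y\ge0$. So the obstacle $(z,s)$ used at $y$ satisfies $\widetilde R_y(z)\le s$. By (2.1) and (2.6), $EV_y(\varphi_y^*)\le Cg^{n/2}$.

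Replace $\varphi^*$ inside $B$ by its harmonic extension. This does not increase $D$, and the new value at $x$ is $m=\sum_y\nu_r(y-x)\varphi^*_y$. Next subtract $mG_B(x,\cdot)/\gamma_r$. The resulting surface vanishes at $x$, and the subtraction increases $D$ by exactly $|m|^2/(2\gamma_r)$.

Since $V\ge0$ and $\sup F_x\le\mathcal E$, we conclude that
$$R_x(0)\le\sum_{y\in B}V_y(\varphi_y^*)+\frac{|m|^2}{2\gamma_r}.$$
Take expectations and apply Jensen's inequality to $|m|^2$. ∎

## 5. The width of the ground state

Define
$$H^2=\frac1{|\Lambda|}\sum_{x\in\Lambda}E|\varphi^*_x|^2,\qquad \overline H^2=\max_xE|\varphi^*_x|^2,\qquad h_L=\big(L^{4-d}g^{\mu-2}\big)^{1/(2\alpha)}.$$

**Proposition 5.** *Assume (1.5) and let $L$ be large. If $d=2$ or $d=3$, then*
$$c\,h_L\le H\le\overline H\le C\,h_L .$$
*If $d=4$, then $\overline H\le C(\log L)^{2/\alpha}$. If $d\ge5$, then $\overline H\le C$.*

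Throughout the proof, put $r=\lfloor L^{1/4}\rfloor$ if $d=2$ and $r=0$ otherwise. Then $\gamma_r\ge cg$. Set
$$A=1+|\Lambda_r|g^{n/2},\qquad M^2=\overline H^2+gA.$$
For $d=2,3$ we have $\sqrt{gA}=o(h_L)$. For $d\ge3$ this quantity is bounded.

### 5.1. The upper bound

We first bound the effect of a local shift in terms of $M$. We then bound $M$ by decomposing the height into dyadic scales, as in [5].

Put $\kappa_x=1$ if $x+\Lambda_r\subset\Lambda$, and $\kappa_x=1+g$ otherwise. Apply Lemma 2 with radius $r$ in the first case and radius $0$ in the second. In both cases,
$$1+p_x\le C\kappa_xM^2/g,\qquad 1/g_x\le C\kappa_x/g .$$

Let $Q$ be the intersection of $\Lambda$ with a translate of $\Lambda_\ell$, where $1\le\ell\le4L$. Then $\sum_{x\in Q}\kappa_x\le Cv(\ell)$, where
$$v(\ell)=\ell L\quad(d=2),\qquad v(\ell)=\ell^d\quad(d\ge3).$$
Indeed, when $d=2$ at most $C\ell r$ sites of $Q$ have $\kappa_x\ne1$.

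If $b$ is supported in $Q$ and $\max|b_x|\le CM$, Proposition 4 now yields
$$\|\mathcal E^b-\mathcal E\|_2\le C\sqrt{v(\ell)}\;g^{(\mu-2)/2}M^{2-\alpha}.\tag{5.1}$$

Fix $x$. Let $B_{-1}=\varnothing$ and $B_j=(x+\Lambda_{2^j})\cap\Lambda$ for $0\le j\le j_*$, where $j_*$ is the least integer with $2^{j_*}\ge2L$. Set
$$b_j=G_{B_j}(x,\cdot)-G_{B_{j-1}}(x,\cdot).$$
This function is nonnegative, supported in $B_j$ and harmonic in $B_{j-1}$. With $\ell=2^j$, the maximum principle and (A.2) give
$$\max b_j\le C\ell^{2-d},\qquad 2D(b_j)=b_j(x)\le C\ell^{2-d}.$$

For a coordinate vector $\mathbf e\in\mathbb R^n$ we have $\varphi^*_x\cdot\mathbf e=\sum_jX_j$, where $X_j=\langle-\Delta b_j,\varphi^*\cdot\mathbf e\rangle$. Take $0<u\le M$ and apply (2.2) and (5.1) to the two shifts $\pm u\ell^{d-2}b_j\mathbf e$. We obtain
$$\|X_j\|_2\le C\Big(u+\frac{\sigma_jM^{2-\alpha}}u\Big),\qquad \sigma_j=\ell^{2-d}\sqrt{v(\ell)}\;g^{(\mu-2)/2}.$$

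Let $\Theta=\sum_j\sqrt{\sigma_j}$. If $M^\alpha>\Theta^2$, then the choice $u=(\sigma_jM^{2-\alpha})^{1/2}$ is allowed for every $j$. It gives $\overline H\le C\Theta M^{1-\alpha/2}$. Since $M\le\overline H+\sqrt{gA}<\infty$, in either case
$$M\le C\big(\sqrt{gA}+\Theta^{2/\alpha}\big).\tag{5.2}$$

For $d=2,3$ the sum $\Theta$ is geometric and dominated by its last term, so $\Theta^{2/\alpha}\le Ch_L$. For $d=4$ we have $\Theta\le C\log L$, and for $d\ge5$ we have $\Theta\le C$. This proves the upper bounds, and proves them for $M$ as well as for $\overline H$.

### 5.2. The lower bound

Let $d\in\{2,3\}$. We show that the $W_x$ make the energy respond to a shift more strongly than a narrow surface would permit.

Choose a smooth $\beta:\mathbb R^d\to[0,1]$ that equals one on $[-\frac14,\frac14]^d$ and is supported in $(-\frac12,\frac12)^d$. Put
$$M_1^2=H^2+gA,\qquad u=KM_1,\qquad b_x=u\beta(x/L)\mathbf e .$$
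Here $K\ge1$ is a large constant to be chosen, and $C,c$ do not depend on it.

Let $T=\mathcal E^b-\mathcal E$, so that $ET=0$. We have $|\Delta b|\le CuL^{-2}$ and $D(b)\le Cu^2L^{d-2}$. Thus (2.2) gives
$$E|T|=2ET_-\le CL^{d-2}(u^2+uH)\le CL^{d-2}u^2.\tag{5.3}$$

Write $T=\sum_x\eta_x+(Z^b-Z)$, where $\eta_x=W_x^b-W_x$. Summing Lemma 2 over the support of $b$ gives $\sum(1+p_x)\le CL^dM_1^2/g$. By (4.3) and concavity,
$$E|Z^b-Z|\le CL^{d/2}g^{(\mu-2)/2}M_1^{2-\alpha}.\tag{5.4}$$

It remains to bound $E|\sum\eta_x|$ from below. Set
$$\tau=u^2/g,\qquad \varepsilon=g^{n/2}\tau^{-\alpha}.$$
Since $\tau\ge K^2A$ and $\alpha>1$, we have $\varepsilon\le K^{-2}$. Also $u$ and $\tau$ are large when $K$ is large.

Fix $x$ with $|x|_\infty\le L/4$. Then $b_x=u\mathbf e$, and $\tau_x=u^2/g_x$ is comparable with $\tau$. Condition on $U_x$ and consider two independent events.

(i) The largest strength among the obstacles with $|z|\le u/10$ lies in $(\tau_x/8,\tau_x/4]$. The number of these obstacles is of order $u^n$, and $u^n\tau^{-\mu}=\varepsilon$. By (1.5), this event has probability at least $c\varepsilon$ when $K$ is large.

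(ii) Every other obstacle satisfies $s-q_x(z-u\mathbf e)\le\tau_x/16$. By (4.2), this event has probability at least $1-C\varepsilon\ge1/2$.

On (i) we have $W_x\ge\tau_x/8-\tau_x/200$. Moreover, the obstacles in (i) contribute nothing to $W_x^b$, because $q_x(z-u\mathbf e)\ge0.405\,\tau_x$ for them. On both events, therefore, $|\eta_x|\ge\tau_x/20$.

By the upper bound already proved, $\tau\le CK^2h_L^2/g$. Hence
$$L^d\varepsilon\ge cK^{-2\alpha}L^{2d-4}g^2\to\infty .$$
So for large $L$, with probability at least $1/2$, at least $cL^d\varepsilon$ of the independent variables $|\eta_x|$ exceed $c\tau$. The Marcinkiewicz–Zygmund inequality (A.5) gives
$$E\Big|\sum_x\eta_x\Big|\ge c\tau\sqrt{L^d\varepsilon}=cL^{d/2}g^{(\mu-2)/2}u^{2-\alpha}.\tag{5.5}$$

Since $\alpha<2$, we can fix $K$ so large that the bound in (5.5) is at least twice the bound in (5.4). Comparison with (5.3) then shows that
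$$u^\alpha\ge cL^{2-d/2}g^{(\mu-2)/2}=c\,h_L^\alpha .$$
Thus $M_1\ge(c/K)h_L$. As $\sqrt{gA}=o(h_L)$, the lower bound for $H$ follows. This completes the proof of Proposition 5. ∎

## 6. The limit law of the energy

Define
$$a_L=\Big(|\Lambda_L|\,(2\pi g)^{n/2}\,\frac{\Gamma(\alpha)}{\Gamma(\mu)}\Big)^{1/\alpha}.$$

**Proposition 6.** *Assume (1.5) and $d\ge2$. Then $(\mathcal E_L-E\mathcal E_L)/a_L$ converges in distribution to the totally skewed stable law with characteristic function*
$$\lambda\mapsto\exp\int_0^\infty\big(e^{i\lambda y}-1-i\lambda y\big)\,\alpha y^{-\alpha-1}\,dy .$$
*For $d=2,3$ we have in addition $\operatorname{Var}Z\le C(L^{d-2}h_L^2)^2$.*

*Proof.* Proposition 4 and the estimates of Section 5.1 give
$$\operatorname{Var}Z\le CL^dg^{n/2}(M^2/g)^{2-\alpha}\le Ca_L^2\Big(\frac{M^2}{ga_L}\Big)^{2-\alpha}.$$
For $d=2,3$, inserting $M\le Ch_L$ gives the stated variance bound, together with
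$$\Big(\frac{M^2}{ga_L}\Big)^\alpha\le CL^{4-2d}g^{-2}\to0 .$$
For $d\ge4$ the same ratio tends to zero because $M\le C(\log L)^{2/\alpha}$. Hence $(Z-EZ)/a_L\to0$ in $L^2$, and it suffices to treat $\sum(W_x-EW_x)$.

By (2.1), $P[W_x>w]\le Cg^{n/2}w^{-\alpha}$ for all $w>0$, and $EW_x\le Cg^{n/2}$. Now take $w=ya_L$ with $y>0$ fixed. Given $U_x$, the events $\{s>w+q_x(z)\}$ are independent. By (4.2), the sum of their probabilities tends to zero uniformly. So, uniformly in $x$,
$$P[W_x>w]\sim\int P[S>w+q_x(z)]\,dz\sim(2\pi g_x)^{n/2}\frac{\Gamma(\alpha)}{\Gamma(\mu)}\,w^{-\alpha}.$$
By (A.1), $|\Lambda|^{-1}\sum_x(g_x/g)^{n/2}\to1$. Thus $\sum_xP[W_x>ya_L]$ converges to $y^{-\alpha}$ and is bounded by $Cy^{-\alpha}$.

Since $1<\alpha<2$, dominated convergence gives
$$\sum_xE\Big[e^{i\lambda W_x/a_L}-1-\frac{i\lambda W_x}{a_L}\Big]=\int_0^\infty i\lambda(e^{i\lambda y}-1)\sum_xP[W_x>ya_L]\,dy\;\to\;\int_0^\infty i\lambda(e^{i\lambda y}-1)y^{-\alpha}dy .$$
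The left side differs from the logarithm of the characteristic function of $\sum(W_x-EW_x)/a_L$ by $O\big(\sum_x(EW_x/a_L)^2\big)$, which tends to zero. An integration by parts identifies the limit. ∎

Conclusion: under (1.5), the energy exponent is
$$\theta=\frac{2d}{2\mu-n}$$
in every dimension $d\ge2$. It exceeds $\theta_F$ by $n(d-2)/(2\mu-n)$.

## 7. Examples

### 7.1. The critical tail

Suppose $P[S>s]\sim s^{-1-n/2}(\log s)^{-k}$. By Proposition 3, the energy per site is finite exactly when $k>1$ if $d\ge3$, and exactly when $k>1+n/2$ if $d=2$.

### 7.2. Two-dimensional manifolds

For $d=2$, Propositions 5 and 6 give $\theta=4/(2\mu-n)$ and $\zeta=2/(2\mu-n)$. These agree with (1.2) and satisfy (1.1). The logarithmic factors do not satisfy the corresponding relation, since $a_L/h_L^2$ has order $(\log L)^{2/\alpha-1}$.

### 7.3. Three-dimensional manifolds

For $d=3$ we obtain $\theta=6/(2\mu-n)$ and $\zeta=1/(2\mu-n)$. Since $\alpha<2$,
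$$\theta=\frac3\alpha>\frac1\alpha+1=2\zeta+1 .$$
So (1.1) fails throughout the range (1.5) when $\zeta$ is defined by the mean square width. The roughness exponent agrees with $\zeta_F$ only when $\mu=2$.

For instance, with $n=1$ and $\mu=7/4$ we have $(\theta,\zeta)=(12/5,\,2/5)$. The Flory prediction is $(2,\,1/2)$.

## 8. Discussion and concluding remarks

The Flory argument charges $w^2L^{d-2}$ for reaching a single well at distance $w$. The elastic cost of doing so is in fact $w^2/(2g_x)$, and $g_x$ is bounded when $d\ge3$. The surface can therefore collect strong obstacles with thin spikes, whose contributions are essentially the independent variables $W_x$.

The spikes determine the energy fluctuations but have little effect on the width. Once their sum is subtracted, Proposition 6 shows that the remaining fluctuations are at most of the order $L^{d-2}h_L^2$ suggested by (1.1).

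The value $\zeta=(4-d)/(2\alpha)$ for $d=2,3$ coincides with the exponent found in [6] for Gaussian disorder with Hurst index $2-\alpha$. Estimates (4.4) and (5.5) suggest an explanation: the spikes turn a short range potential into one whose increments scale with that index. We have not proved convergence to the Gaussian model.

Several questions remain. Proposition 3 covers all strength distributions, but we have determined exponents only under (1.5). For $\alpha\le1$ the pinning cost is no longer integrable. For $\alpha\ge2$ the small obstacles contribute to our variance bound at leading order, and locating the crossover to light tailed behavior would require new information about them. In dimension four we have only an upper bound for the width.

## Appendices

### A.1. Green's functions

The function $G_B$ increases with $B$, and $\gamma_0=1/(2d)$. The following estimates are standard; see Chapters 4 and 6 of [10]. As $r\to\infty$,
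$$\gamma_r=\tfrac1{2\pi}\log r+O(1)\quad(d=2),\qquad \gamma_r\uparrow\gamma_\infty<\infty\quad(d\ge3).\tag{A.1}$$
For $\ell\ge1$,
$$G_{\Lambda_{2\ell}}(0,y)\le C\ell^{2-d}\qquad\text{if }|y|_\infty>\ell.\tag{A.2}$$
In particular, $1/(2d)\le g_x\le\gamma_{2L}\le Cg$. For each $\delta>0$, we have $g_x/g\to1$ uniformly over sites at distance at least $\delta L$ from $\Lambda^c$.

### A.2. Inequalities for independent variables

These inequalities can be found in [11] and [14]. Let $(\Pi_x)_{x\in\Lambda}$ be independent and let $Z$ be an integrable function of them. If $Z_x$ does not depend on $\Pi_x$, the Efron–Stein inequality states that
$$E\big(Z-E[Z\mid\Pi_y,\,y\notin Q]\big)^2\le\sum_{x\in Q}E(Z-Z_x)^2.\tag{A.3}$$
Its martingale proof requires only that the right side be finite.

Suppose each of $Z_1,\dots,Z_N$ changes by at most $s$ when one $\Pi_x$ is changed. The bounded differences inequality then gives
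$$E\max_i(Z_i-EZ_i)\le s\sqrt{\tfrac12|\Lambda|\log N}.\tag{A.4}$$

Finally, independent centered variables $\eta_x$ satisfy the Marcinkiewicz–Zygmund inequality, with an absolute constant:
$$E\Big|\sum\eta_x\Big|\ge c\,E\Big(\sum\eta_x^2\Big)^{1/2}.\tag{A.5}$$
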